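\documentclass[letterpaper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large Constructing $k$-connected and uniformly $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Tutte's Wheel Theorem builds all $3$-connected graphs by local operations that never destroy $3$-connectivity. We prove a theorem of this kind for every $k$. All $k$-connected graphs arise from finitely many initial graphs by adding edges and by splitting cliques of at most $k$ vertices into connected subgraphs of bounded size. Whether a split is allowed depends only on a bounded part of the graph. Consequently, finitely many replacement rules, free of side conditions, generate exactly the $k$-connected graphs. We then turn to the problem of G\"oring, Hofmann, and Streicher to extend their construction of uniformly $3$-connected graphs to general $k$. We show that no construction of that type exists for $k\ge 6$, even if all $k$-regular $k$-connected graphs are admitted as initial graphs.
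\end{abstract}

\section{Introduction}

This article asks for which $k$ the $k$-connected graphs and the uniformly $k$-connected graphs can be built by finitely many local operations. All graphs are finite, simple, and undirected. Our terminology follows Diestel~\cite{diestel}, with the additions listed at the end of this section.

A \emph{constructive characterization} of a class of graphs consists of some initial graphs and some operations, such that the operations never lead out of the class and suffice to reach each of its members; see the survey by Kov\'acs and V\'egh~\cite{kovacs}. Our main contribution is such a characterization of the $k$-connected graphs for every $k$, with finitely many initial graphs and finitely many operations of bounded size (Theorem~\ref{thm:main} and Corollary~\ref{cor:rules}). To our knowledge, none was available for any $k\ge5$. Our second contribution is that the uniformly $k$-connected graphs have no such characterization for $k\ge6$ (Theorem~\ref{thm:uniform}).

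The model for all results of this kind is Tutte's Wheel Theorem~\cite{tutte61}, which obtains the $3$-connected graphs from wheels by adding edges and splitting vertices. Barnette and Gr\"unbaum~\cite{barnette} construct the same class from $K_4$ by operations of bounded size. The case $k=4$ is covered by the work of Slater~\cite{slater}, Fontet~\cite{fontet}, and Martinov~\cite{martinov}, and edge-connectivity is treated for all $k$ by Mader~\cite{mader78}. For larger vertex-connectivity, the usual approach through deletions and contractions breaks down: for $k\ge6$, no bounded number of contractions is enough to pass from a minimally $k$-connected graph to a smaller $k$-connected graph, see Kriesell~\cite{kriesell02,kriesell11}. The closest earlier result for general $k$ is due to Su, Guo, and Xu~\cite{su}. Their operations delete edges inside one or two cliques and insert one or two vertices of degree $k$. These operations do not preserve $k$-connectivity by themselves. They may be used only if the whole graph, after the deletion of the edges, passes a further connectivity test. The point of our theorem is that no global test is needed.

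A graph on more than $k$ vertices is \emph{uniformly $k$-connected} if any two of its vertices are joined by $k$, but not by $k+1$, independent paths. The notion goes back to Beineke, Oellermann, and Pippert~\cite{beineke}. G\"oring, Hofmann, and Streicher~\cite{ghs} construct all uniformly $3$-connected graphs from the $3$-regular ones by two operations of bounded size, and they ask for a construction for general $k$. Chen, Kou, Qin, Xu, and Yang~\cite{chen} give one for $k=4$, using the operations from~\cite{su} with global conditions on connectivity and paths. We show that global conditions cannot be avoided for $k\ge6$. There are uniformly $k$-connected graphs that no bounded operation produces from other members of the class, unless the same operation sometimes destroys $k$-connectivity.

The proof of the main theorem contracts a growing connected set to a clique instead of a single vertex, and hands the edges leaving the set to the vertices of the clique in an order of priority. This is related to the edge-shifting operation of Kelmans~\cite{kelmans}. The choice of the place where we work is borrowed from the recursive understanding technique for cut problems~\cite{kawarabayashi,chitnis}. Finite systems of reduction rules for classes of bounded treewidth were obtained by Arnborg, Courcelle, Proskurowski, and Seese~\cite{arnborg}, but the classes considered here have unbounded treewidth for $k\ge3$.

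\textbf{Outline.} Section~\ref{sec:basic} defines the operations and shows that they preserve $k$-connectivity. In Section~\ref{sec:reduce}, we find the inverse of such an operation in every large minimally $k$-connected graph. The characterization follows in Section~\ref{sec:construct}. Section~\ref{sec:uniform} deals with uniformly $k$-connected graphs and can be read directly after Section~\ref{sec:basic}.

For a vertex set $X$ of a graph $G$, we write $N_G(X)$ or $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$, and we call them the \emph{neighbors} of $X$. The function $X\mapsto|N(X)|$ is submodular. A vertex set is \emph{connected} if it induces a connected graph. A \emph{clique} is a possibly empty set of pairwise adjacent vertices. A \emph{separation} of $G$ is a pair $(U,W)$ of vertex sets with $U\cup W=V(G)$ such that every edge lies within $U$ or within $W$. Its \emph{order} is $|U\cap W|$. A $k$-connected graph is \emph{minimally $k$-connected} if the deletion of any edge destroys its $k$-connectivity. For a vertex $y\notin T$, a \emph{$y$-$T$ fan} is a set of $y$-$T$ paths any two of which share only $y$.

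\section{Basic properties}\label{sec:basic}

We first say what a local operation is.

\begin{definition}\label{def:rule}
A \emph{rule} is a triple $(P',P,T)$ of two graphs and a set $T\subseteq V(P')\cap V(P)$, called the \emph{boundary}. The vertices of $P'$ and $P$ outside $T$ are \emph{inner} vertices. The \emph{size} of the rule is $\max\{|V(P')|,|V(P)|\}$. Up to renaming vertices, the rule applies to a graph $G'$ if $P'$ is an induced subgraph of $G'$ whose inner vertices have no neighbors outside $P'$. The resulting graph $G$ is obtained by deleting the edges and the inner vertices of $P'$ and gluing in $P$ along $T$.
\end{definition}

We say that $P$ \emph{links $T$ at least as well as} $P'$, and write $P'\preceq_T P$, if for all $T_1,T_2\subseteq T$ the maximum number of disjoint $T_1$-$T_2$ paths in $P$ is at least that in $P'$. This relation is transitive. By Menger's Theorem, it is equivalent to the following statement.
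\begin{equation}\label{eq:sep}
\parbox{0.85\linewidth}{For every separation $(U,W)$ of $P$ there is a separation $(U',W')$ of $P'$ of at most the same order with $U\cap T\subseteq U'$ and $W\cap T\subseteq W'$.}
\end{equation}

\begin{definition}\label{def:split}
Let $G$ arise from $G'$ by a rule $(P',P,T)$. This step is a \emph{$k$-split} if the following conditions hold.
\begin{enumerate}
\item[(i)] There are a clique $Z$ of $G'$ with $|Z|\le k$ and a connected set $F$ of $G$ such that $Z\subsetneq F\subseteq V(P)$ and $G'-Z=G-F$.
\item[(ii)] $P$ links $T$ at least as well as $P'$.
\item[(iii)] Every nonempty subset of $V(P)$ has at least $k$ neighbors in $G$.
\end{enumerate}
The \emph{size} of the split is the size of the rule.
\end{definition}

So a $k$-split replaces a small clique by a larger connected subgraph. For $|Z|=1$ and $|F|=2$, this is the splitting of a vertex. Condition~(iii) takes the role of Tutte's requirement that both new vertices have degree at least three. It is a local condition, because it holds automatically for sets containing a vertex of degree at least $|V(P)|+k$.

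\begin{lemma}\label{lem:safe}
Let $G$ arise from a $k$-connected graph $G'$ by a rule $(P',P,T)$ with $V(P)\neq\emptyset$. If Conditions~(ii) and~(iii) hold, then $G$ is $k$-connected.
\end{lemma}
\begin{proof}
By~(iii), $G$ has more than $k$ vertices. Suppose that $(U,W)$ is a separation of $G$ of order less than $k$ such that $U\setminus W$ and $W\setminus U$ are nonempty. By~(iii), each of these two sets contains a vertex outside $P$. Apply~\eqref{eq:sep} to $(U\cap V(P),W\cap V(P))$ to obtain a separation $(U',W')$ of $P'$. Then
\[
\big((U\setminus V(P))\cup U',\ (W\setminus V(P))\cup W'\big)
\]
is a separation of $G'$ of order less than $k$, and neither side contains the other. This contradicts the $k$-connectivity of $G'$.
\end{proof}

We use the following two theorems in Section~\ref{sec:reduce}.

\begin{theorem}[Mader~\cite{mader72}]\label{thm:mader}
In a minimally $k$-connected graph, the vertices of degree larger than $k$ induce a forest.
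\end{theorem}

\begin{theorem}[Kratsch and Wahlstr\"om~\cite{kratsch}]\label{thm:kw}
There is a positive integer $\gamma$ with the following property. For every graph $P$ and every $T\subseteq V(P)$ there is a set $M$ of at most $\gamma|T|^3$ vertices that contains, for all $T_1,T_2\subseteq T$, a smallest vertex set meeting all $T_1$-$T_2$ paths.
\end{theorem}

Theorem~\ref{thm:kw} only affects our constants. The trivial bound $|M|\le|T|\,4^{|T|}$ would do for the qualitative statements. We also need a standard count, see Fomin and Villanger~\cite{fomin}.

\begin{lemma}\label{lem:count}
A vertex $u$ of a graph lies in at most $(q+b)^b$ connected sets $X$ with $|X|\le q$ and $|N(X)|\le b$.
\end{lemma}
\begin{proof}
Order the vertices and explore $X$ from $\{u\}$. In each step, take the first unexamined neighbor of the current set, record whether it belongs to $X$, and add it if it does. The record determines $X$ and has at most $q-1$ positive and at most $b$ negative entries. No record is a proper initial segment of another one. Padding the records to exactly $q-1$ positive and $b$ negative entries shows that there are at most $\binom{q-1+b}{b}$ of them.
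\end{proof}

\section{Reducing minimally $k$-connected graphs}\label{sec:reduce}

Throughout this section, we fix $k\ge2$ and set
\begin{gather*}
b=2k^2+3k,\qquad q=3\gamma(2b)^3+8b+1,\qquad m=(q+b)^b,\\
q^*=6bqm+8b,\qquad c(k)=q^*+2b+k.
\end{gather*}
Thus $q=O(k^6)$ and $c(k)=2^{O(k^2\log k)}$. Let $G$ be a minimally $k$-connected graph on more than $c(k)$ vertices. We want to obtain $G$ by a $k$-split of size at most $q^*+2b$. For such a split, Condition~(iii) always holds. Indeed, a nonempty set $X\subseteq V(P)$ has at least $k$ neighbors by $k$-connectivity if $X\cup N(X)\ne V(G)$, and by the number of vertices otherwise.

The first lemma finds the place for the reduction.

\begin{lemma}\label{lem:place}
There is a set $Y\subseteq V(G)$ for which one of the following holds.
\begin{enumerate}
\item[(a)] We have $|Y|\le q^*$ and $|N(Y)|\le 2b$, and $Y$ contains more than $\gamma(2b)^3$ vertices of degree $k$.
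\item[(b)] We have $|Y|>q^*$, and there is a vertex $v$ of degree $k$ such that every connected set $X$ with $v\in X$, $|N(X)|\le b$, and $|X\cap Y|\le |Y|/2+q$ has fewer than $q$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be a smallest set with $|Y|\ge q$ and $|N(Y)|\le2b$. It exists because $V(G)$ has both properties. Let $Y$ contain $\ell$ vertices of degree $k$ and $h$ vertices of larger degree. We count the edges at the latter. By Theorem~\ref{thm:mader}, at most $h+2b$ of these edges have two ends of degree larger than $k$. All others end at one of the at most $\ell+2b$ vertices of degree $k$ in $Y\cup N(Y)$. Hence
\[
(k+1)h\le 2(h+2b)+k(\ell+2b).
\]
As $k\ge2$, this gives $h\le2\ell+8b$, that is, $\ell\ge(|Y|-8b)/3$. If $|Y|\le q^*$, then (a) holds by the choice of $q$. So assume that $|Y|>q^*$, which yields $\ell>2bqm$.

Call a vertex of $Y$ \emph{exposed} if it lies in a connected set $X\not\subseteq Y$ with $|N(X)|\le b$ and $|X\cap Y|<q$. In this case there is some $t\in N(Y)\cap X$ that lies in the same component of $G[X\cap(Y\cup\{t\})]$ as the exposed vertex. This component has at most $q$ vertices and at most $b$ neighbors in the graph $G[Y\cup\{t\}]$. By Lemma~\ref{lem:count}, at most $2b\cdot m\cdot q$ vertices are exposed. So some $v\in Y$ of degree $k$ is not exposed.

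Let $X$ be as in~(b) and let $\bar X=V(G)\setminus(X\cup N(X))$. Then
\[
|\bar X\cap Y|\ge |Y|/2-q-b\ge q.
\]
Suppose that also $|X\cap Y|\ge q$. We have
\[
N(X\cap Y)\subseteq N(X)\cup(N(Y)\cap X)\quad\text{and}\quad N(\bar X\cap Y)\subseteq N(X)\cup(N(Y)\cap\bar X).
\]
One of the sets $N(Y)\cap X$ and $N(Y)\cap\bar X$ has at most $b$ elements. So one of $X\cap Y$ and $\bar X\cap Y$ has at most $2b$ neighbors, contrary to the choice of $Y$. Thus $|X\cap Y|<q$. Since $v$ is not exposed, we get $X\subseteq Y$ and $|X|<q$.
\end{proof}

In Case~(a), we eliminate a vertex and turn its neighborhood into a clique, as is done in~\cite{kratsch,su}.

\begin{lemma}\label{lem:caseA}
In Case~(a) of Lemma~\ref{lem:place}, $G$ arises from a $k$-connected graph by a $k$-split of size at most $q^*+2b$ with $|F|=k+1$.
\end{lemma}
\begin{proof}
Let $T=N(Y)$ and $P=G[Y\cup T]$. Take $M$ from Theorem~\ref{thm:kw} and a vertex $v\in Y\setminus M$ of degree $k$. Put $Z=N(v)$ and $F=Z\cup\{v\}$. Let $G'$ arise from $G-v$ by making $Z$ a clique, and let $P'=G'[(Y\setminus\{v\})\cup T]$. The graph $G'$ is $k$-connected, because a path through $v$ can be shortcut within $Z$. Condition~(i) is clear. For~(ii), let $T_1,T_2\subseteq T$ and let $S\subseteq M$ be a smallest set meeting all $T_1$-$T_2$ paths of $P$. As $v\notin S$, a $T_1$-$T_2$ path in $P'-S$ would give a $T_1$-$T_2$ walk in $P-S$. So $S$ also meets all $T_1$-$T_2$ paths of $P'$, and $P'\preceq_TP$.
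\end{proof}

Case~(b) is the heart of the matter. Contracting a connected set $F$ fails if it leaves some other set with too few neighbors. We therefore replace $F$ by a clique $Z$ and keep all sets outside $F$ supplied with $k$ neighbors. The vertices of $Z$ may be poorly connected themselves for a while. We enlarge $F$ and pass new edges to the poorly connected vertices first. As long as one of them remains, $F$ is enclosed by few vertices, and so $F$ cannot grow beyond $q$ vertices.

\begin{lemma}\label{lem:caseB}
In Case~(b) of Lemma~\ref{lem:place}, $G$ arises from a $k$-connected graph by a $k$-split of size at most $q^*$ with $|F|<q$.
\end{lemma}
\begin{proof}
Let $I$ be the union of all connected sets $X$ with $v\in X$, $|X|<q$, and $|N_G(X)|\le b$. Put $T=N_G(I)$ and $P=G[I\cup T]$. By Lemma~\ref{lem:count}, we have $|V(P)|\le(q+b)m\le q^*$. Call a vertex set \emph{light} if it contains at most $|Y|/2$ vertices of $Y$.

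We consider triples $(F,Z,J)$, where $Z\subseteq F\subseteq V(G)$ and $J$ is a graph with vertex set $(V(G)\setminus F)\cup Z$. The vertices in $Z$ are called \emph{hubs}, and $P_J$ is the subgraph of $J$ induced by its vertices in $I\cup T$. A set $O\subseteq V(G)\setminus F$ is \emph{narrow} if there are sets $E,S\subseteq V(G)\setminus F$ with
\[
|E|<q,\qquad |S|\le k,\qquad O\cup N_{G-F}(E)\subseteq E\cup S.
\]
Subsets of narrow sets are narrow. If a vertex $x$ is added to $F$, then $O\setminus\{x\}$ stays narrow. A hub $z$ is \emph{poor} if $N_J(z)\setminus Z$ is narrow. We call $(F,Z,J)$ a \emph{stage} if it has the following properties.
\begin{enumerate}
\item[(S1)] The set $F$ is connected in $G$ with $v\in F\subseteq I$ and $|F|\le q$. The set $Z$ is a clique of $J$ with $|Z|\le k+1$. Moreover, $J-Z=G-F$ and $N_J(Z)\subseteq N_G(F)$.
\item[(S2)] Every nonempty light set $X\subseteq V(G)\setminus F$ satisfies $|N_J(X)|\ge k$.
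\item[(S3)] $P_J\preceq_TP$.
\item[(S4)] Some hub is poor, and $N_G(F)=\bigcup_{z\in Z}O_z$, where each $O_z$ is a subset of $N_J(z)$ and a union of two narrow sets.
\end{enumerate}
The triple $(\{v\},\{v\},G)$ is a stage. Here $N_G(v)$ is narrow because $v$ has degree $k$, and (S2) holds because $G$ is $k$-connected and $|Y|/2\ge k$.

\emph{Claim 1. In every stage, $F$ lies in a connected set $C$ of $G$ with $|C|<q$ and $|N_G(C)|\le 2k(k+1)$.}

By (S4), $N_G(F)$ is a union of at most $2(k+1)$ narrow sets. Let $E$ and $S$ be the unions of the sets that witness this, and let $C$ be the vertex set of the component of $G[F\cup E]$ containing $F$. Then $N_G(C)\subseteq S$ and $|S|\le2k(k+1)\le b$. As $|C|\le(2k+3)q\le|Y|/2$, Lemma~\ref{lem:place}(b) gives $|C|<q$.

\emph{Claim 2. Let $(F,Z,J)$ satisfy (S1) and let $F$ lie in a set $C$ as in Claim~1. If $X$ is a light connected set of $J$ such that $|N_J(X)|\le k$ and $X\cup N_J(X)$ meets $Z$, then $X\setminus Z\subseteq I$ and $|X\setminus Z|<q$.}

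Every component of $G[X\setminus Z]$ contains a vertex of $N_J(Z)\subseteq N_G(F)$. So $X^*=(X\setminus Z)\cup C$ is connected in $G$, and it contains $v$. Its neighbors in $G$ lie in $N_G(C)\cup N_J(X)$, so there are at most $2k(k+1)+k=b$ of them. Since $|X^*\cap Y|\le|Y|/2+q$, Lemma~\ref{lem:place}(b) gives $|X^*|<q$, and hence $X^*\subseteq I$.

In a stage, call $X\subseteq V(G)\setminus F$ \emph{tight} if $X$ is light and connected, $|N_J(X)|=k$, and $N_J(X)$ contains a hub. By Claim~2, tight sets lie in $I$ and have fewer than $q$ vertices. In particular, they have the same neighbors in $P_J$ as in $J$. A separation $(U,W)$ of $P_J$ is \emph{clean} if $Z\subseteq U$ and every tight set $X$ that meets $W\setminus U$ is disjoint from $U$. Note that $N_J(X)\subseteq W$ for such a set $X$.

\emph{Claim 3. For every separation $(U,W)$ of $P_J$ with $Z\subseteq U$ there is a clean separation $(U',W')$ of at most the same order with $U\cap T\subseteq U'$ and $W\subseteq W'$.}

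Let $X$ be a tight set that meets both $U$ and $W\setminus U$. The neighbors of $X\setminus U$ lie in $U\cap W\cap X$ or in $N_J(X)\cap W$. By (S2), we get
\[
k\le|U\cap W\cap X|+k-|N_J(X)\setminus W|.
\]
The separation $(U\setminus X,\,W\cup X\cup N_J(X))$ has order
\[
|U\cap W|-|U\cap W\cap X|+|N_J(X)\setminus W|\le|U\cap W|.
\]
Its first side is smaller than $U$ and still contains $Z$ and $U\cap T$. Repeating this step proves the claim.

As $Z$ is a clique, it lies in one side of every separation of $P_J$. So in order to prove $P_{J'}\preceq_TP_J$ for a modified graph $J'$, it suffices to verify~\eqref{eq:sep} for clean separations. We now pass from a stage $(F,Z,J)$ to a new triple $(F',Z',J')$ by one of two steps.

\emph{Growing step.} Suppose that some tight set $X$ satisfies $Z\subseteq N_J(X)$. Choose $x\in X\cap N_J(Z)$, put $F'=F\cup\{x\}$ and $Z'=Z\cup\{x\}$, and let $J'$ arise from $J$ by joining $x$ to all hubs.

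Property (S1) is preserved because $x\in I\cap N_G(F)$, $|F|<q$ by Claim~1, and $|Z|\le|N_J(X)|=k$. Sets outside $F'$ keep their neighbors, so (S2) is preserved. For (S3), let $(U,W)$ be clean. If $x\in U$, then the new edges lie within $U$. Otherwise $X$ meets $W\setminus U$, so $Z\subseteq N_J(X)\subseteq W$ and the new edges lie within $W$. In both cases $(U,W)$ is a separation of $P_{J'}$. For (S4), remove $x$ from all sets $O_z$ and put $O_x=N_G(x)\setminus F$. The sets $E=X\setminus\{x\}$ and $S=N_J(X)\setminus Z$ show that $O_x$ is narrow, so the new hub $x$ is poor. Thus $(F',Z',J')$ is a stage.

\emph{Shrinking step.} Suppose that no tight set $X$ satisfies $Z\subseteq N_J(X)$. Choose a poor hub $z$. List the other hubs as $z_1,\dots,z_r$, where $z_1$ is poor if any of them is. Put $F'=F$ and $Z'=Z\setminus\{z\}$, and let $J'$ arise from $J-z$ by adding the following edges, unless they are present.
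\begin{itemize}
\item If $r\ge1$, join $z_1$ to all vertices in $N_J(z)\setminus Z$.
\item For each tight set $X$ with $z\in N_J(X)$, take the least $i$ with $z_i\notin N_J(X)$ and join $z_i$ to all vertices in $X\cap N_J(z)$.
\end{itemize}
The index $i$ exists by our assumption. Property (S1) is clearly preserved. It suffices to check (S2) for connected sets $X$. Such a set loses at most the neighbor $z$. If this leaves it with fewer than $k$ neighbors, then it was tight and it gains the new neighbor $z_i$.

For (S3), let $(U,W)$ be clean. All new edges join $Z'$ to $N_J(z)$. If $z\notin W$, then $N_J(z)\subseteq U$, and all new edges lie within $U$. If $Z\subseteq W$, then each new edge lies within $U$ or within $W$. In both cases, deleting $z$ from $(U,W)$ gives the required separation of $P_{J'}$. In the remaining case, we have $z\in U\cap W$ and there is a least $j$ with $z_j\notin W$. Consider the pair
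\[
\big(U\setminus\{z\},\ (W\setminus\{z\})\cup\{z_j\}\big),
\]
which has the same order as $(U,W)$. Let $yz_i$ be a new edge. If $y\in U$, then the edge lies within the first side. If $y\in W\setminus U$, then either $i=1$, or $y$ belongs to a tight set $X$ with $z_1,\dots,z_{i-1}\in N_J(X)\subseteq W$. Hence $i\le j$, and the edge lies within the second side. So the pair is a separation of $P_{J'}$. As $z\notin T$, this proves (S3).

If $(F',Z',J')$ has no poor hub, we stop. Otherwise, one of $z_1,\dots,z_r$ was already poor before the step, since none of them has lost a neighbor outside $Z$. So $z$ and $z_1$ were both poor. We replace $O_{z_1}$ by $(N_J(z)\cup N_J(z_1))\setminus Z$. This is a union of two narrow sets, it contains the old sets $O_z$ and $O_{z_1}$, and it lies in $N_{J'}(z_1)\cap N_G(F)$. Thus (S4) holds and we have a stage again.

\emph{End of the process.} There are fewer than $q$ growing steps by Claim~1, and each shrinking step removes a hub. So the process stops, right after a shrinking step, with a triple $(F,Z,J)$ that satisfies (S1) to (S3) and has no poor hub. In particular, $Z\subsetneq F$ and $|Z|\le k$. As the last step did not change $F$, there is still a set $C$ as in Claim~1.

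The graph $J$ has more than $k$ vertices. Suppose that $J-S$ is disconnected for some $S$ with $|S|<k$. Then some component has a light vertex set $X$. By (S2), $X$ contains a hub $z$. Claim~2 gives $|X\setminus Z|<q$, so the sets $X\setminus Z$ and $S\setminus Z$ show that $z$ is poor. This is a contradiction, and $J$ is $k$-connected. By (S1), $G$ arises from $J$ by the rule $(P_J,P,T)$ and Condition~(i) holds. Condition~(ii) is (S3).
\end{proof}

\section{Constructing $k$-connected graphs}\label{sec:construct}

We are ready for the main result. Recall that $c(k)=2^{O(k^2\log k)}$.

\begin{theorem}\label{thm:main}
Let $k\ge2$. A graph is $k$-connected if and only if it can be obtained from a $k$-connected graph on at most $c(k)$ vertices by a sequence of the following operations.
\begin{enumerate}
\item Add an edge between two nonadjacent vertices.
\item Perform a $k$-split of size at most $c(k)$.
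\end{enumerate}
Moreover, it suffices to use splits in which the set $F$ has $O(k^6)$ vertices.
\end{theorem}
\begin{proof}
Both operations preserve $k$-connectivity, the second one by Lemma~\ref{lem:safe}. For the converse, we use induction on the number of vertices and then on the number of edges. Let $G$ be a $k$-connected graph on more than $c(k)$ vertices. If $G$ is not minimally $k$-connected, then it arises from a $k$-connected graph by the first operation. Otherwise, Lemmas~\ref{lem:place}, \ref{lem:caseA}, and~\ref{lem:caseB} show that $G$ arises from a $k$-connected graph with fewer vertices by a $k$-split of size at most $c(k)$ with $|F|\le q$.
\end{proof}

Condition~(iii) looks at the neighbors of $P$. It can be built into the rules, so that no side condition remains.

\begin{corollary}\label{cor:rules}
For every $k\ge2$ there are a finite set $\mathcal B_k$ of $k$-connected graphs and a finite set $\mathcal R_k$ of rules with the following properties.
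\begin{enumerate}
\item Every application of a rule in $\mathcal R_k$ to a $k$-connected graph yields a $k$-connected graph, and it either adds an edge or increases the number of vertices.
\item Every $k$-connected graph is obtained from a graph in $\mathcal B_k$ by rules in $\mathcal R_k$.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $c=c(k)$ and let $\mathcal B_k$ consist of the $k$-connected graphs on at most $c$ vertices. Let $\mathcal R_k$ contain the rule that adds an edge, together with all rules $(\hat P',\hat P,\hat T)$ of size at most $c(c+k+1)$ of the following form: the graph $\hat P$ arises from the graph $\hat P'$ by a $k$-split $(P',P,T)$, and the two rules have the same inner vertices. An application of such a rule is also an application of $(P',P,T)$, and it satisfies~(iii) because (iii) holds already within $\hat P$. So the first property follows from Lemma~\ref{lem:safe}.

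Now let $G$ arise from $G'$ by a $k$-split $(P',P,T)$ of size at most $c$. For each vertex of $P$, select $c+k$ of its neighbors in $G$, or all of them if there are fewer. Let $\hat P$ be the subgraph of $G$ induced by $V(P)$ and the selected vertices, and let $\hat P'$ be the corresponding induced subgraph of $G'$. A nonempty set $X\subseteq V(P)$ either has all its neighbors in $\hat P$ or contains a vertex with $c+k$ neighbors in $\hat P$. So (iii) holds within $\hat P$, and the split is an application of a rule in $\mathcal R_k$. The second property follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Irreducible uniformly $k$-connected graphs}\label{sec:uniform}

In this section, we show that Corollary~\ref{cor:rules} has no analog for uniformly $k$-connected graphs when $k\ge6$. In order to cover the construction in~\cite{ghs}, we allow operations with several inputs, and we ask less of them than to preserve the class.

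\begin{definition}\label{def:sound}
An \emph{operation} is a rule $(P',P,T)$ together with a decomposition of $P'$ as a disjoint union of graphs $P'_1,\dots,P'_r$. It is applied to the disjoint union of $r$ input graphs, the $i$-th of which contains $P_i'$. The operation is \emph{$k$-sound} if its result is $k$-connected whenever all inputs are uniformly $k$-connected.
\end{definition}

The first operation in~\cite{ghs} deletes a vertex of degree three from each of two graphs and joins the two neighborhoods by a matching. The second subdivides an edge and joins the new vertex to a third vertex, and a side condition on the degrees keeps the result uniformly $3$-connected. Each of them is given by finitely many $3$-sound operations. The same is true for the edge joins by which Tutte~\cite{tutte66} generates the $3$-regular initial graphs.

Our examples are cones over regular graphs of large girth. Any bounded part of such a graph is a forest plus one vertex, and the next lemma says that these forests cannot be altered. A \emph{$T$-path} is a path with two distinct ends in $T$ and no other vertex in $T$.

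\begin{lemma}\label{lem:rigid}
Let $d\ge5$. Let $R$ be a forest with leaf set $T$ whose other vertices, forming a set $I$, have degree $d$. Let $R'$ be a graph with vertex set $I'\cup T$, where $I'\cap T=\emptyset$, in which all vertices of $T$ have degree one. Suppose that the following holds.
\begin{enumerate}
\item[(F)] For every $y\in I'$, a largest $y$-$T$ fan in $R'$ has $d$ or $d+1$ paths.
\item[(P)] The ends of every $T$-path of $R'$ are joined by a path in $R$, called its \emph{shadow}, and disjoint $T$-paths have disjoint shadows.
\end{enumerate}
Then there is an isomorphism from $R$ to $R'$ that fixes $T$ pointwise.
\end{lemma}
\begin{proof}
Call an edge of $R$ \emph{used} if it lies on a shadow. By~(F), every vertex of $T$ is an end of a $T$-path of $R'$, so all edges at leaves are used. For $p\in I$, the leaves in the component of $p$ fall into $d$ \emph{branches at $p$}, one for each edge at $p$. A branch is \emph{active} if this edge is used. A $T$-path of $R'$ is \emph{$p$-crossing} if its ends lie in different branches at $p$. So the active branches are those that contain an end of a $p$-crossing path. By~(P), any two $p$-crossing paths intersect.

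We first show that if $p$ has at least four active branches, then some vertex $\varphi(p)\in I'$ lies on all $p$-crossing paths. Take ends $t_1,\dots,t_4$ of $p$-crossing paths in four different branches. They lie in one component of $R'$, and a minimal tree in $R'$ containing them has exactly these four leaves. As this tree has no two disjoint paths between leaves, it consists of a center $y$ and four legs. Suppose that a $p$-crossing path $Q$ avoids $y$. Color the leaves in each branch at $p$ by that branch, and give the vertices other than $y$ on the leg to $t_i$ the color of $t_i$. Then $Q$ has a subpath whose ends have different colors and whose other vertices are uncolored. This subpath extends along at most two legs to a $p$-crossing path, and two other legs form a $p$-crossing path disjoint from it. This contradiction shows that we may put $\varphi(p)=y$.

So $R'$ has a path from $\varphi(p)$ to each active branch at $p$, whereas $R'-\varphi(p)$ has no path between different branches at $p$. In particular,
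\begin{equation}\label{eq:branches}
\text{paths from $\varphi(p)$ to different branches at $p$ share only $\varphi(p)$.}
\end{equation}
Next, consider a $y$-$T$ fan with three paths. Its ends lie in three different branches at some $a\in I$, which we call their \emph{median}. The three $T$-paths in the fan are $a$-crossing and have only $y$ in common. Hence $\varphi(a)=y$ whenever $\varphi(a)$ is defined.

We now show that all edges of $R$ are used. Root each component of $R$ at a leaf, and suppose that $p$ is the lower end of an unused edge that is as far from its root as possible. Then $p\in I$, all edges below $p$ are used, and $\varphi$ is defined at $p$ and at all vertices of $I$ below $p$. By~(P), all vertices of $T$ that can be reached from $y=\varphi(p)$ in $R'$ lie below $p$. So in a $y$-$T$ fan with $d$ paths, two paths end in the same branch at $p$. By~\eqref{eq:branches}, these two and a path from $y$ to another active branch form a fan. The median $a$ of its ends lies strictly below $p$, and $\varphi(a)=y$. Take paths from $y$ to the $d-1$ lower branches at $a$ and to the $d-2$ lower branches at $p$ that do not contain the leaves below $a$. By~\eqref{eq:branches}, they form a fan with $2d-3>d+1$ paths, contrary to~(F).

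Thus $\varphi$ is defined on all of $I$. It is injective. Indeed, if $\varphi(a)=\varphi(p)$ for $a\ne p$, then $a$ and $p$ lie in one component of $R$ by~(P), and we get a fan with $2d-2$ paths in the same way. It maps onto $I'$ by the remark on medians. We extend $\varphi$ by the identity on $T$.

Let $\varphi(a)\varphi(a')$ be an edge of $R'$. By~(P), $a$ and $a'$ lie in one component of $R$. Suppose that some vertex $p$ lies strictly between them. Then $R'-\varphi(p)$ has a path from $\varphi(a)$ to the branch at $p$ in the direction of $a$. This is trivial if $a\in T$. Otherwise, $\varphi(a)$ has a fan to the $d-1$ branches at $a$ that lead away from $p$, and at most one of its paths contains $\varphi(p)$. The same holds for $a'$. So two different branches at $p$ are connected in $R'-\varphi(p)$, a contradiction. Hence $aa'$ is an edge of $R$. Since the vertices of $I'$ have degree at least $d$ and those of $T$ have degree one, $\varphi$ is an isomorphism.
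\end{proof}

We use the following standard consequence of results on random regular graphs, see Bollob\'as~\cite{bollobas88,bollobas01}. For every $d\ge5$ there is an $\varepsilon>0$ such that, for every $g$, there are arbitrarily large $d$-regular $d$-connected graphs of girth larger than $g$ in which every set $X$ of at most half of the vertices has at least $\varepsilon|X|$ neighbors.

\begin{theorem}\label{thm:uniform}
Let $k\ge6$ and $c\in\mathbb N$. There are infinitely many nonregular uniformly $k$-connected graphs $G$ with the following property. If $G$ results from applying a $k$-sound operation of size at most $c$ to uniformly $k$-connected graphs, then one of these graphs is isomorphic to $G$.
\end{theorem}
\begin{proof}
Let $d=k-1$, take $\varepsilon$ as above, and put $c_1=c+\lceil c/\varepsilon\rceil$. Let $H$ be a graph as above, of girth larger than $2c_1$ and sufficiently large in terms of $k$ and $c$. Let $G$ arise from $H$ by adding a vertex $z$ adjacent to all other vertices. Then $G$ is $k$-connected and all vertices except $z$ have degree $k$. So $G$ is uniformly $k$-connected and not regular.

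Suppose that $G$ results from a $k$-sound operation of size at most $c$ with uniformly $k$-connected inputs. By the expansion of $H$, deleting at most $c$ vertices from $G$ leaves a component that contains all but at most $c_1$ vertices of $G$. If we delete the vertices of the graph inserted by the operation, this component stems from a single input $G'$. We fix the other inputs and make what is left of them part of the inserted graph. Then $G$ arises from $G'$ by a $k$-sound rule $(P',P,T_0)$ of size at most $c_1$ with only one input. We show that $G'\cong G$.

Because of its degree, $z$ is not an inner vertex of $P$, so $z$ is a vertex of $G'$. Start with the set $V(P)\setminus\{z\}$ and add vertices of $H$ with at least two neighbors in the current set as long as possible. By the girth of $H$, each addition lowers the number of components of the induced subgraph. We end with a set $I$ of at most $2c_1$ vertices that induces a forest, such that every vertex of $T=N_H(I)$ has exactly one neighbor in $I$. Let $I'$ consist of the inner vertices of $P'$ and those vertices of $I$ that are not inner vertices of $P$. Then $G'-I'=G-I$. Let $R$ be the forest on $I\cup T$ formed by the edges of $H$ at $I$, and let $R'$ be the graph on $I'\cup T$ formed by the edges of $G'-z$ at $I'$. The vertices of $T$ have degree one in both.

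Let $y\in I'$. As $G'$ is $k$-connected, it contains a $y$-$(T\cup\{z\})$ fan with $k$ paths, and at least $d$ of them lie in $R'$. On the other hand, all vertices of $T$ are adjacent to $z$. So a $y$-$T$ fan in $R'$ extends to a set of independent $y$-$z$ paths in $G'$ and has at most $k=d+1$ paths. This is~(F). If also~(P) holds, then $R'\cong R$ by Lemma~\ref{lem:rigid}. All vertices of $I'$ are then adjacent to $z$, since their degree in $G'$ is at least $k$, and we obtain $G'\cong G$.

So suppose that~(P) fails. Then there are $s\in\{0,1\}$, a set $S_0\subseteq I$ of size $s$, and a partition $T=T_1\cup T_2$ such that $S_0$ meets all $T_1$-$T_2$ paths of $R$, while $R'$ has $s+1$ disjoint $T_1$-$T_2$ paths. This is clear, with $s=0$, if some $T$-path has no shadow. If the shadows of two disjoint $T$-paths share a vertex $a$, we take $S_0=\{a\}$. The components of $R-a$ can be divided into two classes so that each of the two paths has an end in both classes, because a graph with two edges is bipartite.

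We construct an input on which the rule fails. Let $B_1$ and $B_2$ be large disjoint $d$-regular $d$-connected graphs. In $B_i$, choose a set $M_i$ of $|T_i|+d-1-s$ vertices of pairwise distance at least three, and identify $T_i$ with a subset of $M_i$. Join $M_1\setminus T_1$ to $M_2\setminus T_2$ by a matching with $d-1-s$ edges. Add $z$ and join it to all vertices of $B_1-M_1$ and $B_2-M_2$. Finally, add $I'$ with all edges of $G'$ at $I'$. Call this graph $L'$. Our rule applies to $L'$, and the result $L$ contains $I$ with its edges from $G$ in place of $I'$. In $L$, the vertex $z$, the set $S_0$, and one end of each matching edge separate $B_1$ from $B_2$. These are $d<k$ vertices, so $L$ is not $k$-connected. It remains to show that $L'$ is uniformly $k$-connected, as this contradicts the soundness of the rule.

Let $S$ be a set of at most $d$ vertices of $L'$. Every vertex of $I'\setminus S$ has a fan with $k$ paths to $T\cup\{z\}$, and one of these paths avoids $S$. So in order to see that $L'-S$ is connected, we only need to connect the vertices outside $I'$. If $z\in S$, then $B_1-S$ and $B_2-S$ are connected. They are joined by one of the $d$ disjoint paths given by $R'$ and the matching. If $z\notin S$, then every vertex of $B_i-S$ has distance at most two from $z$ in $L'-S$, except for a vertex $t\in M_i$ with $N_{B_i}(t)=S$. There is at most one such vertex $t$. It is connected to another vertex of $M_1\cup M_2$ by a matching edge or by a $T$-path of $R'$, and these avoid $S$. Thus $L'$ is $k$-connected.

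The vertices of $B_1$ and $B_2$ have degree $k$ in $L'$. Suppose that $y\in I'$ and $z$ are joined by $k+1$ independent paths in $L'$. Cut each of them at its first vertex in $T\cup\{z\}$, and append the edge $tz$ of $G'$ if this is a vertex $t\in T$. This gives $k+1$ independent paths in $G'$, which is impossible.

Finally, let $y,y'\in I'$ be distinct. In both $G'$ and $L'$, subdivide those of the edges $yy'$, $yz$, and $y'z$ that are present. This does not change the numbers of independent paths between old vertices. In the subdivided graph $G'$, Menger's Theorem gives a set $S$ of $k$ vertices separating $y$ from $y'$. Let $A$ be the vertex set of the component of $y$ after deleting $S$. By the symmetry between $y$ and $y'$, we may assume that $z\notin A$ and, if $z\in S$, that $A$ contains at most half of all vertices. Likewise, let $X$ be the vertex set of the component of $y$ after deleting $k$ vertices that separate $y$ from $z$. All old vertices outside $I'\cup\{z\}$ are adjacent to $z$, so $X$ consists of vertices of $I'$ and subdividing vertices. Some old vertex lies neither in $A\cup X$ nor in $N(A\cup X)$. If $z\notin S$, then $z$ is such a vertex, and otherwise one exists because $H$ is large. Hence $|N(A\cup X)|\ge k$, and submodularity yields $|N(A\cap X)|\le k$. The set $A\cap X$ contains $y$, it neither contains $y'$ nor is adjacent to it, and it has the same neighbors in $L'$ as in $G'$. So $y$ and $y'$ are joined by at most $k$ independent paths in $L'$, which completes the proof.
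\end{proof}

\begin{corollary}\label{cor:uniform}
Let $k\ge6$. The uniformly $k$-connected graphs cannot be generated, within their class, from the $k$-regular ones and finitely many further graphs by finitely many $k$-sound operations. This remains true if the use of the operations is restricted by arbitrary side conditions.
\end{corollary}
\begin{proof}
Let $c$ bound the sizes of the operations, and take a graph $G$ from Theorem~\ref{thm:uniform} that is not an initial graph. The first step of a construction that produces a graph isomorphic to $G$ contradicts that theorem.
\end{proof}

\section{Conclusions and related problems}

For every $k$, finitely many local rules generate exactly the $k$-connected graphs. Our list of rules is described by simple conditions, but it is very long. A split replaces a clique by only polynomially many vertices, whereas the subgraph in which Condition~(ii) is checked may be exponentially large in $k$. We do not know whether $c(k)$ can be chosen polynomial. It would also be useful to have a short list of rules for $k=5$.

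For uniformly $k$-connected graphs, a construction by finitely many sound operations exists for $k=3$ by~\cite{ghs,tutte66} and does not exist for any $k\ge6$. Our argument does not decide the cases $k=4$ and $k=5$. It also leaves room for constructions that test the connectivity of the whole graph, as in~\cite{chen}, or that pass through graphs outside the class. In view of Theorem~\ref{thm:main}, one may ask whether it is enough to admit intermediate graphs in which a bounded number of vertices are exempt from the upper bound on the number of independent paths.

\end{document}
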